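\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\Zh{\widehat{\mathbb{Z}}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fP{\mathfrak{P}}

\title[Ramified covers of CM abelian varieties]{Multiples of a point and ramified covers of abelian varieties with complex multiplication}
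\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G05 (11G15, 11G35, 11N36, 12E25)}
\keywords{Hilbert's irreducibility theorem, weak-Hilbert property, abelian varieties, complex multiplication, shifted primes}

\begin{document}

\begin{abstract}
Lang's conjecture predicts that only finitely many multiples of a non-degenerate point on an abelian variety lift to a given ramified cover. For an abelian variety with complex multiplication over any number field, and a cover of even degree without \'etale subcovers, we prove that the multiples which lift have density zero. Over a number field with a real place, we obtain Hilbert's irreducibility theorem with density one for Galois covers without \'etale subcovers. The proof uses supersingular primes and a zero-one law for open sets of profinite integers.
\end{abstract}

\maketitle

\section{Introduction}

Lang's conjecture predicts that the rational points on a ramified cover of an abelian variety over a number field are not dense. We prove a density version of this prediction along the multiples of a point on an abelian variety with complex multiplication, using reduction modulo supersingular primes and the distribution of the divisors of the form $p+1$ of an integer.

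Let $A$ be an abelian variety over a number field $k$. Recall that a point $P\in A(k)$ is \emph{non-degenerate} if $\ZZ P$ is Zariski-dense in $A$. Given such a point, a point $Q\in A(k)$, and a ramified cover $\pi:Y\to A$, we are interested in the set
\[
\Sigma(\pi)=\{n\in\ZZ \ : \ Q+nP\in \pi(Y(k))\}.
\]
Lang's conjecture, Kawamata's structure theorem and the Chevalley--Weil theorem together imply that $\Sigma(\pi)$ is finite. For $\dim A=1$ this is Faltings's theorem. It is open already for double covers of a product of two elliptic curves.

What is known is that many points do \emph{not} lift, that is, that $A$ has the weak-Hilbert property of Corvaja--Zannier \cite{CZ}. Zannier proved this for powers of an elliptic curve without complex multiplication \cite{ZannierDuke}, and Javanpeykar for products of two elliptic curves \cite{Jav}. The general case is due to Corvaja--Demeio--Javanpeykar--Lombardo--Zannier \cite{CDJLZ}; see \cite{FJ} for a survey. Their theorem shows that every arithmetic progression contains an arithmetic progression disjoint from $\Sigma(\pi)$. In other words, the closure of $\Sigma(\pi)$ in the ring $\Zh$ of profinite integers has empty interior. This leaves open the possibility that $99\%$ of the points $Q+nP$ lift. Our aim is to replace ``empty interior'' by ``measure zero''.

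\begin{definition}
A subset of $\ZZ$ is \emph{negligible} if its closure in $\Zh$ has Haar measure zero.
\end{definition}

Equivalently, for every $\varepsilon>0$, the set is contained in a periodic set of density less than $\varepsilon$. In particular, a negligible set has $o(N)$ elements in an interval of length $N$, uniformly in the interval.

Our first result is the following. There is no restriction on the dimension of $A$, and $A$ need not be simple.

\begin{theorem}\label{thm1}
Let $A$ be an abelian variety with complex multiplication over a number field $k$, let $P\in A(k)$ be non-degenerate, and let $Q\in A(k)$. Let $\pi:Y\to A$ be a ramified cover without \'etale subcovers. Assume that one of the following holds.
\begin{enumerate}
\item The degree of $\pi$ is even.
\item The field $k$ has a real embedding and $\pi$ is Galois.
\item For some embedding $k\subset\CC$, the point $(P,\overline{P})$ of $A\times\overline{A}$ is non-degenerate, where the bar denotes complex conjugation.
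\end{enumerate}
Then $\Sigma(\pi)$ is negligible.
\end{theorem}

If $\pi$ is Galois with group $G$ and is \'etale over $x\in A(k)$, then the fibre $Y_x$ is a $G$-torsor over $k$. Its Galois group is a subgroup of $G$, well-defined up to conjugacy, which equals $G$ if and only if $Y_x$ is integral. Our second result is a version of Hilbert's irreducibility theorem with density one.

\begin{theorem}\label{thm2}
Let $k$, $A$, $P$ and $Q$ be as in Theorem \ref{thm1}, and let $\pi:Y\to A$ be a Galois cover with group $G$ and without \'etale subcovers. For all $n$ outside a negligible set, the Galois group of $Y_{Q+nP}$ has odd index in $G$. If $k$ has a real embedding, or if condition $(3)$ of Theorem \ref{thm1} holds, then $Y_{Q+nP}$ is integral for all $n$ outside a negligible set.
\end{theorem}

For double covers, Theorem \ref{thm1} gives an abelian counterpart of Pisot's conjecture on square values of linear recurrences, which was proved by Zannier \cite{ZannierPisot}. In Pisot's conjecture all the terms are assumed to be squares, whereas here a positive proportion suffices.

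\begin{corollary}\label{cor}
Let $k$, $A$, $P$ and $Q$ be as in Theorem \ref{thm1}, and let $f$ be a non-zero rational function on $A$. If $f(Q+nP)$ is a square in $k$ for a set of $n$ which is not negligible, then the divisor of $f$ is divisible by two.
\end{corollary}

For example, let $g\geq 2$, let $E_1,\ldots,E_g$ be elliptic curves with complex multiplication in Weierstrass form, and let $(P_1,\ldots,P_g)$ be a non-degenerate $k$-point of their product. Then $x(nP_1)+\cdots+x(nP_g)$ is a square in $k$ only for a set of $n$ of density zero.

For tori, a density one theorem was proved by Bary-Soroker--Garzoni--Matei \cite{BGM}. It concerns the points $(a_1^{n_1},\ldots,a_g^{n_g})$ of $\mathbb{G}_m^g$ with $g$ independent exponents, and assumes the Generalized Riemann Hypothesis. Sieves on elliptic curves were developed by Kowalski \cite{Kowalski} and by Bhakta--Loughran--Rydin Myerson--Nakahara \cite{BLRN}. The difficulty with a single point on a variety of dimension $g$ is that the group it generates modulo $p$ may have far fewer than $p^{g/2}$ elements. Weil's bounds for character sums then give no information.

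We therefore go the other way, and use primes at which this group is \emph{small}. If $k\subset\RR$, there is a set of primes of positive density at which $A(\FF_p)$ is killed by $p+1$, whatever the dimension of $A$. If $Q+nP$ does not lift modulo such a prime, then the whole progression $n+(p+1)\ZZ$ is disjoint from $\Sigma(\pi)$. By Chebotarev's theorem, each member of this progression then fails to lift modulo many more such primes, and the process repeats. Our zero-one law (Theorem \ref{thm:zeroone}) shows that, when started from the dense set provided by \cite{CDJLZ}, this process reaches almost every integer. The most general statement we prove is Theorem \ref{thm:criterion}.

The margin in this argument is small. Since $Q+nP$ has height about $n^2$, Chebotarev's theorem applies to primes of size $X$ only for $n$ up to about $(\log X)^{1/2}$. The zero-one law needs $n$ up to $(\log X)^{\theta}$ for some $\theta>2\log 2-1=0.386\ldots$.

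\subsection{Lang's conjecture}
Our results fall short of Lang's conjecture in several ways. We prove neither finiteness nor a rate of decay, and we only treat cosets of cyclic groups. Complex multiplication is essential, as it supplies the supersingular primes. Finally, some covers of odd degree are not covered by Theorem \ref{thm1}. A typical one is $y^3=f$ over $\QQ$: our primes are congruent to $2$ modulo $3$, and every residue modulo such a prime is a cube.

\begin{con}
Number fields are subfields of $\Qb\subset\CC$, and $c$ denotes complex conjugation. An abelian variety $A$ over $k$ has \emph{complex multiplication} if $\End(A_{\Qb})\otimes\QQ$ contains a commutative semisimple subalgebra of dimension $2\dim A$. The endomorphisms need not be defined over $k$. This property passes to products and to abelian subvarieties.

A \emph{cover} of $A$ is a finite surjective morphism $Y\to A$ with $Y$ normal and geometrically integral. It is \emph{Galois} if $k(Y)/k(A)$ is Galois. It is \emph{without \'etale subcovers} if $Y_{\Qb}\to A_{\Qb}$ does not factor through a connected \'etale cover of degree greater than one.

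If $P$ is non-degenerate, a proper closed subset of $A$ contains $Q+nP$ for only finitely many $n$. We use this special case of the Mordell--Lang theorem \cite{Faltings} freely.

The letters $p$ and $\ell$ denote primes, $\varphi$ is Euler's function, and $\mu$ is the Haar probability measure on $\Zh$. A \emph{progression} in $\Zh$ is a set $a+b\Zh$ with integers $0\leq a<b$.
\end{con}

\section{A zero-one law}

Throughout this section, let $X$ be a large real number, let $L=\log\log X$, and let $\cP$ be the set of primes in $(X,X^2]$. For $m\in\Zh$, define
\[
D(m)=\#\{p\in\cP \ : \ m\in(p+1)\Zh\}.
\]
By the Brun--Titchmarsh inequality and partial summation, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:BT}
\sum_{p\in\cP,\ q\mid p+1}\frac1p\leq\frac{C_0}{\varphi(q)}\qquad (1\leq q\leq X^{1/2}).
\end{equation}
In particular, $\int D\,d\mu\leq C_0$.

We first show that large values of $D$ contribute little to its integral. Integers with a large shifted prime divisor were studied by Erd\H{o}s--Wagstaff \cite{EW}, McNew--Pollack--Pomerance \cite{MPP} and Ford \cite{Ford}. As in Ford's work, we restrict the number of prime factors before taking a second moment.

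\begin{lemma}\label{lem:tail}
If $\theta>2\log2-1$, then $\int_{D>(\log X)^\theta}D\,d\mu\to0$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let $z=X^{1/L}$, and let $\omega(m)$ be the number of primes $\ell\leq z$ with $m\in\ell\Zh$. By Mertens's theorem,
\[
\lambda:=\sum_{\ell\leq z}\frac1\ell=L-\log L+O(1),\qquad\text{so that}\qquad e^{-\lambda}\asymp\frac{L}{\log X}.
\]
Fix $\varepsilon>0$ with $2(1+\varepsilon)\log2-1<\theta$, and let $R$ be the set of $m\in\Zh$ with $\omega(m)\leq2(1+\varepsilon)L$.

\emph{Step 1: the integral of $D$ outside $R$ tends to zero.} Since $\omega((p+1)t)\leq\omega(p+1)+\omega(t)$, this integral is at most
\begin{equation}\label{eq:step1}
\sum_{p\in\cP,\ \omega(p+1)>(1+\varepsilon)L}\frac1p\ +\ C_0\,\mu\{\omega>(1+\varepsilon)L\}.
\end{equation}
Fix $j\geq1$. For large $X$, we have $z^j\leq X^{1/2}$ and $\sum_{\ell\leq z}1/(\ell-1)\leq L$. Applying \eqref{eq:BT} to products of $j$ distinct primes gives the first of the two bounds
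\[
\sum_{p\in\cP}\frac1p\binom{\omega(p+1)}{j}\leq C_0\frac{L^j}{j!},\qquad\int\binom{\omega}{j}\,d\mu\leq\frac{L^j}{j!},
\]
and the second is immediate. By Markov's inequality, the upper limit of \eqref{eq:step1} is at most $2C_0(1+\varepsilon)^{-j}$. Now let $j\to\infty$.

\emph{Step 2: we have}
\begin{equation}\label{eq:second}
\int D^2\,2^{-\omega}\,d\mu\ll\frac{L^6}{\log X}.
\end{equation}
Let $\cQ$ be a set of primes not exceeding $z$, and put $V=\exp(-\sum_{\ell\in\cQ}1/\ell)$. Say that an element of $\Zh$ is \emph{$\cQ$-free} if no prime of $\cQ$ divides it. All implied constants below are independent of $\cQ$. The integral of $D^2$ over the $\cQ$-free elements is at most $VS$, where
\[
S=\sum\frac1{\lcm(p+1,p'+1)}
\]
is taken over the pairs $p,p'\in\cP$ with $p+1$ and $p'+1$ both $\cQ$-free.

We use three standard estimates. First, suppose that $\nu(\ell)\leq3$ residue classes are excluded modulo each $\ell\leq z$. By Brun's sieve \cite[Theorem~2.2]{HR}, the number of remaining positive integers up to $y\geq z$ is $\ll y\exp(-\sum_{\ell\leq z}\nu(\ell)/\ell)$. Hence the sum of the reciprocals of the remaining integers in $[X^{1/2},X^3]$ is
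\begin{equation}\label{eq:sieve}
\ll(\log X)\exp\Bigl(-\sum_{\ell\leq z}\frac{\nu(\ell)}{\ell}\Bigr).
\end{equation}
Second, the sum of the reciprocals of the $\cQ$-free positive integers up to $X^3$ is at most
\begin{equation}\label{eq:euler}
\prod_{\ell\leq X^3,\ \ell\notin\cQ}(1-1/\ell)^{-1}\ll V\log X.
\end{equation}
Third, $\exp(\sum_{\ell\mid N}1/\ell)\ll L$ for $0<|N|\leq X^9$.

Write $p+1=da$ and $p'+1=db$ with $a$ and $b$ coprime. Then $d$, $a$ and $b$ are $\cQ$-free and at most $X^3$, and the corresponding term of $S$ is $1/(dab)$. Neither $da-1$ nor $db-1$ has a prime factor $\ell\leq z$. We distinguish three cases.

If $p=p'$, then $d=p+1$ avoids the class $1$ modulo every $\ell\leq z$ and the class $0$ modulo every $\ell\in\cQ$. By \eqref{eq:sieve}, these terms contribute $\ll LV$.

If $d\leq X^{1/2}$, then $a,b\geq X^{1/2}$. For fixed $d$, each of $a$ and $b$ avoids the class $d^{-1}$ modulo every $\ell\leq z$ not dividing $d$, and the class $0$ modulo every $\ell\in\cQ$. By \eqref{eq:sieve}, the sums over $a$ and over $b$ are each $\ll L^2V$. Summing over $d$ by \eqref{eq:euler}, we get $\ll L^4V^3\log X$.

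If $d>X^{1/2}$ and $p\neq p'$, fix $a\neq b$. Then $d$ avoids the two distinct classes $a^{-1}$ and $b^{-1}$ modulo every $\ell\leq z$ not dividing $ab(a-b)$, and the class $0$ modulo every $\ell\in\cQ$. By \eqref{eq:sieve}, the sum over $d$ is $\ll L^4V/\log X$. Summing over $a$ and $b$ by \eqref{eq:euler}, we again get $\ll L^4V^3\log X$.

Thus the integral of $D^2$ over the $\cQ$-free elements is $\ll LV^2+L^4V^4\log X$. We now choose $\cQ$ at random, including each $\ell\leq z$ independently with probability $1/2$. An element $m$ is $\cQ$-free with probability $2^{-\omega(m)}$. For $s=2$ and $s=4$, the expectation of $V^s$ is
\[
\prod_{\ell\leq z}\frac{1+e^{-s/\ell}}2\ll e^{-s\lambda/2}\ll\Bigl(\frac L{\log X}\Bigr)^{s/2}.
\]
Taking expectations gives \eqref{eq:second}.

\emph{Step 3.} By \eqref{eq:second}, the integral of $D$ over $R\cap\{D>(\log X)^\theta\}$ is at most
\[
(\log X)^{-\theta}\,2^{2(1+\varepsilon)L}\int D^2\,2^{-\omega}\,d\mu\ll L^6(\log X)^{2(1+\varepsilon)\log2-1-\theta}.
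\]
This tends to zero. Together with Step 1, this proves the lemma.
\end{proof}

\begin{definition}\label{def:spread}
Let $\delta>0$. An open set $U\subset\Zh$ is \emph{$\delta$-spreading} if, for every $B\geq1$, there are arbitrarily large $X$ such that every integer $n\in U$ with $1\leq n\leq B(\log X)^{2/5}$ satisfies
\[
\sum_{p\in\cP,\ n+(p+1)\Zh\subset U}\frac1{p+1}\geq\delta.
\]
\end{definition}

\begin{theorem}\label{thm:zeroone}
Let $U\subset\Zh$ be a dense open set which is $\delta$-spreading for some $\delta>0$. Then $\mu(U)=1$.
\end{theorem}

\begin{proof}
The Fourier coefficient of the measure $D\,d\mu$ at a character of order $q$ is
\[
\sum_{p\in\cP,\ q\mid p+1}\frac1{p+1}.
\]
By Mertens's theorem for arithmetic progressions, this tends to $(\log2)/\varphi(q)$. Therefore $D\,d\mu$ converges weakly to $(\log2)\tau$, where $\tau$ is a probability measure on $\Zh$ with Fourier coefficient $1/\varphi(q)$ at every character of order $q$.

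Let $T$ be convolution with $\tau$ on $L^2(\Zh)$. This operator is self-adjoint, and it preserves positivity and integrals. There are $\varphi(q)$ characters of order $q$, and $\sum_q\varphi(q)^{-3}$ converges. Hence, by Cauchy--Schwarz, $T^2f$ has an absolutely convergent Fourier series for every $f\in L^2(\Zh)$. In particular, $T^2f$ is continuous.

\emph{Step 1: for every progression $C\subset U$, we have $\int_CT1_U\,d\mu\geq\delta\mu(C)$.} Let $X$ tend to infinity through the values given by Definition \ref{def:spread} for $B=1$. Put $M=\lfloor(\log X)^{2/5}\rfloor$ and $I=C\cap\{1,\ldots,M\}$. For $n\in I$, let $D_n(x)$ be the number of $p\in\cP$ with $x\in n+(p+1)\Zh\subset U$. Define
\[
f_X(x)=\frac1M\sum_{n\in I}D_n(x)\,1_{\{D\leq M\}}(x-n),\qquad g_X(x)=\frac1M\sum_{n\in I}D(x-n).
\]
Since $D_n(x)\leq D(x-n)$, we have $0\leq f_X\leq g_X$. Moreover, $f_X$ vanishes outside $U$. As $\int D_n\,d\mu\geq\delta$ and $2/5>2\log2-1$, Lemma \ref{lem:tail} gives
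\[
\int f_X\,d\mu\geq\delta\mu(C)-o(1).
\]

We claim that $f_X$ is bounded in $L^2$. Expand $\int f_X^2\,d\mu$ as a sum over pairs $n,n'\in I$. The pairs with $n=n'$ contribute at most $M^{-1}\int_{D\leq M}D^2\,d\mu\leq C_0$. Suppose that $h=|n-n'|\neq0$, and let $q=\gcd(p+1,p'+1)$. The sets $n+(p+1)\Zh$ and $n'+(p'+1)\Zh$ meet only if $q\mid h$, and their intersection then has measure $q/((p+1)(p'+1))$. By \eqref{eq:BT}, the pairs with $n\neq n'$ contribute at most
\[
\frac2M\sum_{h=1}^M\sum_{q\mid h}\frac{C_0^2\,q}{\varphi(q)^2}\leq2C_0^2\sum_{q\geq1}\frac1{\varphi(q)^2}<\infty.
\]
This proves the claim.

Passing to a subsequence, we may assume that $f_X$ converges weakly in $L^2$ to a function $f\geq0$. Then $f$ vanishes almost everywhere outside $U$, and $\int f\,d\mu\geq\delta\mu(C)$. The measure with mass $1/M$ at each point of $I$ converges weakly to $1_C\,d\mu$, and $g_X\,d\mu$ is its convolution with $D\,d\mu$. Thus $g_X\,d\mu$ converges weakly to $(\log2)\,T1_C\,d\mu$. Testing $f_X\leq g_X$ against non-negative continuous functions, and using $\log 2<1$, we obtain $f\leq T1_C$ almost everywhere. We conclude that
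\[
\delta\mu(C)\leq\int_Uf\,d\mu\leq\int_UT1_C\,d\mu=\int_CT1_U\,d\mu.
\]

\emph{Step 2: we have $\mu(U)\geq\delta^2$.} Since $U$ is open, Step 1 and the martingale convergence theorem, applied to the partitions of $\Zh$ into classes modulo $j!$, show that $T1_U\geq\delta1_U$ almost everywhere. Applying $T$ once more gives $T^21_U\geq\delta^21_U$ almost everywhere. As $T^21_U$ is continuous and $U$ is open and dense, we have $T^21_U\geq\delta^2$ everywhere. Integrating gives the assertion.

\emph{Step 3.} Let $a+b\Zh$ be any progression, and let $U'=\{x\in\Zh:a+bx\in U\}$. This set is open and dense. If $a+bn+(p+1)\Zh\subset U$, then $n+(p+1)\Zh\subset U'$. Since $1\leq a+bn\leq2bn$ for $n\geq1$, it follows that $U'$ is $\delta$-spreading, with the same $\delta$. By Step 2, the set $U$ has relative measure at least $\delta^2$ in every progression. By martingale convergence, $1_U\geq\delta^2$ almost everywhere, so that $\mu(U)=1$.
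\end{proof}

\section{Supersingular primes}

To apply Theorem \ref{thm:zeroone}, we need primes at which $A$ has exponent dividing $p+1$, and a uniform lower bound for their number in Chebotarev classes. The first ingredient is a standard consequence of complex multiplication, and we include the proof.

\begin{lemma}\label{lem:ss}
Let $A$ be an abelian variety with complex multiplication over a number field $k\subset\RR$. There is a finite Galois extension $F/\QQ$ containing $k$ such that the following holds for all but finitely many $p$. If $\fP$ is a prime of $F$ above $p$ with Frobenius element $c|_F$, then $\fp=\fP\cap k$ has residue field $\FF_p$, and the group of $\FF_p$-points of the reduction $A_\fp$ is killed by $p+1$.
\end{lemma}

\begin{proof}
Let $E\subset\End(A_{\Qb})\otimes\QQ$ be commutative and semisimple of dimension $2\dim A$. Choose $F$ so that it contains $k$, the cube roots of unity, and the image of every homomorphism $\rho:E\to\Qb$, and so that all endomorphisms and all $3$-torsion points of $A$ are defined over $F$. Let $p>3$ be unramified in $F$, and assume that $A$ has good reduction above $p$.

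Since $c$ fixes $k$ and inverts the cube roots of unity, the residue fields of $\fp$ and $\fP$ are $\FF_p$ and $\FF_{p^2}$, and $p\equiv-1\pmod3$. Let $\phi$ be the Frobenius endomorphism of $A_\fp$. Then $\alpha=\phi^2$ commutes with the reduction of $E$. The faithful $E$-module $H_1(A(\CC),\QQ)$ has dimension $\dim E$, so it is free of rank one. Hence the rational $3$-adic Tate module is free of rank one over $E\otimes\QQ_3$. It follows that $E$ is its own commutant in the endomorphism algebra of the reduction, and thus $\alpha\in E$.

By Weil's theorem, each $\rho(\alpha)$ is an algebraic integer with $\rho(\alpha)\cdot c\rho(\alpha)=p^2$. As $c$ fixes $\fP$, the two factors have the same valuation at $\fP$, which is therefore one. This holds for all $\rho$, so $\rho(\alpha)$ has valuation one at every prime of $F$ above $p$. Thus $\rho(\alpha)/p$ is an algebraic integer all of whose conjugates have absolute value one. By Kronecker's theorem, $-\alpha/p$ has finite order.

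Now $\alpha$ acts trivially on the $3$-torsion and $p\equiv-1\pmod3$. Hence $-\alpha/p$ is an automorphism of finite order of the $3$-adic Tate module which is congruent to the identity modulo $3$. Such an automorphism is trivial, so $\phi^2=-p$. For $x\in A_\fp(\FF_p)$ we get $x=\phi^2(x)=-px$, as required.
\end{proof}

In the next lemma we avoid Siegel zeros by a suitable choice of $X$, a device which we borrow from Maier \cite{Maier}. We write $d_K$ for the absolute value of the discriminant of a number field $K$.

\begin{lemma}\label{lem:cheb}
For every $N\geq2$, there are $\delta>0$ and arbitrarily large $X$ with the following property. Let $K/\QQ$ be a Galois extension with $2\leq[K:\QQ]\leq N$ and $\log d_K\leq(\log X)^{9/10}$, and let $C\subset\Gal(K/\QQ)$ be a conjugacy class. Then the sum of $1/(p+1)$ over the primes $p\in(X,X^2]$ with Frobenius class $C$ is at least $2\delta$.
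\end{lemma}

\begin{proof}
By the theorem of Landau and Page \cite[\S14]{Davenport}, there is an absolute $\kappa>0$ such that, for every $X\geq3$, the $L$-functions of the real primitive characters of conductor at most $X$ have, between them, at most one real zero greater than $1-2\kappa/\log X$. Call $X$ \emph{good} if they have no real zero greater than $1-\kappa/\log X$. If $X$ is not good and $\beta$ is the offending zero, then the number $X'>X$ defined by $\beta=1-\kappa/\log X'$ is good. Thus there are arbitrarily large good $X$.

Let $\Pi_C(x)$ be the number of primes $p\leq x$ with Frobenius class $C$. The theorem of Thorner--Zaman \cite[Theorem~1.1]{TZ} gives, for fields of bounded degree,
\[
\Pi_C(x)=\frac{|C|}{[K:\QQ]}\bigl(\mathrm{Li}(x)-\eta\,\mathrm{Li}(x^\beta)\bigr)(1+o(1))\qquad\text{as}\quad\frac{\log x}{\log d_K}\to\infty,
\]
uniformly in $K$ and $C$. Here $\beta$ is the possible Landau--Siegel zero of $\zeta_K$, which is real and simple; we have $\eta=\pm1$ if it exists, and $\eta=0$ otherwise. By a theorem of Stark \cite[Theorem~3]{Stark}, such a $\beta$ is a zero of the zeta function of a quadratic subfield of $K$. It is thus a zero of the $L$-function of a real primitive character of conductor at most $d_K\leq X$.

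If $X$ is good and $x\geq X$, we therefore have $x^\beta\leq e^{-\kappa}x$. Hence $\Pi_C(x)\geq(1-e^{-\kappa}-o(1))\,x/(N\log x)$, uniformly for $x\geq X$. By partial summation, the sum in the statement is at least $(1-e^{-\kappa})(\log2)/N-o(1)$. This concludes the proof.
\end{proof}

\section{Covers over a real field}

In this section, let $A$ be an abelian variety with complex multiplication over a number field $k\subset\RR$, and let $F$ be as in Lemma \ref{lem:ss}. Let $P,Q\in A(k)$, write $x_n=Q+nP$, and let $\pi:Y\to A$ be a cover.

\begin{definition}
An integer $n$ is \emph{obstructed} for $\pi$ if $\pi$ is \'etale over $x_n$, and some element of the coset $c\Gal(\Qb/F)\subset\Gal(\Qb/k)$ has no fixed point in $Y_{x_n}(\Qb)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If every progression contains an integer which is obstructed for $\pi$, then $\Sigma(\pi)$ is negligible.
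\end{theorem}

\begin{proof}
Choose an integer $N_0$, divisible by the primes excluded in Lemma \ref{lem:ss}, such that $\pi$ extends to a finite morphism $\mathcal{Y}\to\mathcal{A}$ to a projective abelian scheme over $\mathcal{O}_k[1/N_0]$. Let $\mathcal{D}\subset\mathcal{A}$ be the image of the locus where this morphism is not \'etale. Let $\mathcal{S}$ be the set of primes $\fp\nmid N_0$ of $k$ which lie below a prime of $F$ with Frobenius element $c|_F$.

Let $\fp\in\mathcal{S}$ lie above $p$. By Lemma \ref{lem:ss}, the reduction of $x_n$ modulo $\fp$ depends only on $n$ modulo $p+1$, so it makes sense for $n\in\Zh$. Let $U_\fp$ be the set of $n\in\Zh$ for which this reduction lies neither in $\mathcal{D}$ nor in the image of $\mathcal{Y}_\fp(\FF_p)$. Then $U_\fp$ is a union of cosets of $(p+1)\Zh$. Put $U=\bigcup_{\fp\in\mathcal{S}}U_\fp$. By the valuative criterion of properness, the open set $U$ is disjoint from $\Sigma(\pi)$. By Theorem \ref{thm:zeroone}, it suffices to show that $U$ is dense and $\delta$-spreading for some $\delta>0$.

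Suppose that $n\in\ZZ$ and that $x_n$ does not reduce into $\mathcal{D}$ modulo $\fp\in\mathcal{S}$. Then the fibre over $x_n$ is finite \'etale at $\fp$. Its $\FF_p$-points correspond bijectively to the fixed points in $Y_{x_n}(\Qb)$ of a Frobenius element at $\fp$, and we may take this element in $c\Gal(\Qb/F)$. In particular, every integer in $U$ is obstructed.

Conversely, let $n$ be obstructed, and let $\sigma\in c\Gal(\Qb/F)$ have no fixed point in $Y_{x_n}(\Qb)$. Let $K_n$ be the Galois closure over $\QQ$ of the field generated over $F$ by the points of this fibre. Let $p\nmid N_0$ be a prime, unramified in $K_n$, whose Frobenius class contains $\sigma|_{K_n}$. Choose a prime of $K_n$ above $p$ with Frobenius element $\sigma|_{K_n}$, and let $\fp$ be the prime of $k$ below it. Then $\fp\in\mathcal{S}$. By the previous paragraph,
\begin{equation}\label{eq:either}
n+(p+1)\Zh\subset U,\quad\text{unless $x_n$ reduces into $\mathcal{D}$ modulo a prime above $p$.}
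\end{equation}

We now bound the quantities involved; the implied constants do not depend on $n$. The point $x_n$ has logarithmic height $O(1+n^2)$. Fix finitely many forms defining $\mathcal{D}$. One of them does not vanish at $x_n$, so the product formula shows that there are $O(1+n^2)$ exceptional primes in \eqref{eq:either}. By Chebotarev's theorem, every obstructed integer therefore lies in $U$. Hence $U$ is dense.

Since $\pi$ is finite, the points of $Y_{x_n}(\Qb)$ have bounded degree and height $O(1+n^2)$ in a fixed projective embedding of $Y$. Thus $K_n$ is generated by a bounded number of algebraic numbers of bounded degree and height $O(1+n^2)$. The discriminant of the field generated by an algebraic number divides that of its minimal polynomial over $\ZZ$. It follows that $[K_n:\QQ]\leq N$ for a constant $N$, and that $\log d_{K_n}\ll1+n^2$.

Let $\delta$ be given by Lemma \ref{lem:cheb} for this $N$. Fix $B\geq1$, and let $X$ be a sufficiently large number as in that lemma. If $n\in U$ is an integer with $1\leq n\leq B(\log X)^{2/5}$, then $n$ is obstructed and $\log d_{K_n}\ll B^2(\log X)^{4/5}$, so the lemma applies to $K_n$. By \eqref{eq:either},
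\[
\sum_{X<p\leq X^2,\ n+(p+1)\Zh\subset U}\frac1{p+1}\ \geq\ 2\delta-O\Bigl(\frac{n^2}X\Bigr)\ \geq\ \delta.
\]
We conclude that $U$ is $\delta$-spreading.
\end{proof}

To produce obstructed integers, we use the following theorem.

\begin{theorem}[Corvaja--Demeio--Javanpeykar--Lombardo--Zannier]\label{thm:CDJLZ}
Let $A'$ be an abelian variety over a number field $K$, let $\Gamma\subset A'(K)$ be a Zariski-dense subgroup, and let $Y'\to A'$ be a cover without \'etale subcovers. There is a coset of a finite index subgroup of $\Gamma$ over all of whose points the fibre of $Y'$ is integral.
\end{theorem}

\begin{proof}
This is \cite[Theorem~1.4]{CDJLZ}.
\end{proof}

The counting argument in the next proof is familiar from the theory of exceptional covers; see \cite{FGS}.

\begin{proposition}\label{prop:real}
Assume that $P$ is non-degenerate and that $\pi$ is without \'etale subcovers. Then $\Sigma(\pi)$ is negligible in each of the following cases.
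\begin{enumerate}
\item No point of $A(k)$ outside the branch locus has exactly one preimage in $Y(\RR)$.
\item We have $Y=Z/H$, where $Z\to A$ is a Galois cover without \'etale subcovers and $H$ is a proper subgroup of its Galois group.
\end{enumerate}
\end{proposition}

\begin{proof}
In case $(1)$, put $Z=Y$. Let $a+b\Zh$ be a progression. Apply Theorem \ref{thm:CDJLZ} over $F$ to the group $\ZZ\,bP$ and to the cover $Z_F\to A_F$ followed by translation by $-Q-aP$. The resulting coset is Zariski-dense. Hence there is an integer $n\in a+b\ZZ$ such that $Z\to A$ is \'etale over $x_n$ and $\Gal(\Qb/F)$ acts transitively on $Z_{x_n}(\Qb)$. This group then also acts transitively on $\Omega=Y_{x_n}(\Qb)$.

By transitivity, each point of $\Omega$ is fixed by a proportion $1/|\Omega|$ of the elements of $c\Gal(\Qb/F)$. The elements of this coset thus have exactly one fixed point on average. If one of them has a number of fixed points different from one, then one of them has no fixed point.

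In case $(1)$, the number of fixed points of $c$ is different from one. In case $(2)$, the group $\Gal(\Qb/k)$ acts on the torsor $Z_{x_n}(\Qb)$ through a homomorphism to the Galois group of $Z\to A$, and this homomorphism is already surjective on $\Gal(\Qb/F)$. Hence some element of $c\Gal(\Qb/F)$ acts trivially, and it has $|\Omega|\geq2$ fixed points. In both cases $n$ is obstructed, so that Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Restriction of scalars}

To treat arbitrary number fields, we restrict scalars to a real subfield. This may create \'etale subcovers, which we remove with the following well-known lemma (compare \cite[\S4]{CDJLZ}).

\begin{lemma}\label{lem:PB}
Let $A$ and $B$ be abelian varieties over $\Qb$.
\begin{enumerate}
\item Let $Y\to A$ be a cover without \'etale subcovers, and let $h:B\to A$ be a translate of a surjective homomorphism. Then $Y\times_AB\to B$ is a cover without \'etale subcovers.
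\item Let $W\to B$ be a cover. For every sufficiently divisible $m\geq1$, the connected components of the pull-back of $W$ along $[m]$ are covers without \'etale subcovers.
\end{enumerate}
\end{lemma}

\begin{proof}
A cover is without \'etale subcovers if and only if it induces a surjection on fundamental groups. Equivalently, its pull-back to every connected \'etale cover is connected.

In $(1)$, the morphism $h$ is smooth, so $Y\times_AB$ is normal. Moreover, $h$ is a proper morphism with connected fibres followed by a connected \'etale cover, so $Y\times_AB$ is connected. The same applies to the composition of $h$ with any isogeny onto $B$. This proves $(1)$.

For $(2)$, let $B'\to B$ be the isogeny corresponding to the image of the fundamental group of $W$. Then $W\to B'$ is without \'etale subcovers. If $[m]$ factors through $B'\to B$, then each component of the pull-back of $W$ along $[m]$ is the pull-back of $W\to B'$ along a translate of an isogeny $B\to B'$. Now apply $(1)$.
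\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Case $(2)$ is Proposition \ref{prop:real}$(2)$ with $H$ trivial.

In cases $(1)$ and $(3)$ we may enlarge $k$, as this can only enlarge $\Sigma(\pi)$. Thus we may assume that $k/\QQ$ is Galois and that $k\not\subset\RR$. Put $k_0=k\cap\RR$, so that $[k:k_0]=2$. Let $\pi':Y'\to A'$ be the Weil restriction of $\pi$ to $k_0$. Over $k$, it becomes $Y\times\overline{Y}\to A\times\overline{A}$. Hence $A'$ has complex multiplication and $\pi'$ is a cover without \'etale subcovers. We regard $P$ and $Q$ as points of $A'(k_0)=A(k)$. Since $Y'(k_0)=Y(k)$, we have $\Sigma(\pi')=\Sigma(\pi)$.

In case $(3)$, the point $P$ is non-degenerate on $A'$. As $Y'(\RR)=Y(\CC)$, every point of $A'(k_0)$ outside the branch locus has $\deg\pi\geq2$ real preimages. The result follows from Proposition \ref{prop:real}$(1)$.

It remains to treat case $(1)$. Let $B$ be the identity component of the Zariski closure of $\ZZ P$ in $A'$. This is an abelian variety over $k_0$ with complex multiplication. Choose $e\geq1$ such that $P_0=eP$ lies in $B$. Then $P_0$ is non-degenerate on $B$. As $P$ is non-degenerate on $A$, both projections $\mathrm{pr}_1:B_k\to A$ and $\mathrm{pr}_2:B_k\to\overline{A}$ are surjective. Hence no translate of $B$ is contained in the branch locus of $\pi'$.

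For $0\leq a<e$, consider the pull-back of $Y'$ along the morphism $B\to A'$ given by $x\mapsto Q+aP+x$. It is finite \'etale over a dense open subset $B_a$ of $B$. Let $W_a\to B$ be the normalization of $B$ in this \'etale cover. By Lemma \ref{lem:PB}$(2)$, we can choose $m\geq1$ such that, for all $0\leq a<e$ and $0\leq b<m$, the geometric components of the pull-back $W_{a,b}$ of $W_a$ along $x\mapsto bP_0+mx$ are without \'etale subcovers.

Fix $a$ and $b$. If $n=a+e(b+mj)$ lies in $\Sigma(\pi)$ and $(b+mj)P_0\in B_a$, then $jP_0$ lifts to a $k_0$-point of some connected component $Z$ of $W_{a,b}$. The second condition excludes only finitely many $j$. Since $Z$ is normal and has a $k_0$-point, it is geometrically integral. Thus $Z\to B$ is a cover without \'etale subcovers.

We claim that $Z\to B$ has even degree. Define $h:B_k\to A$ by $h(x)=Q+(a+eb)P+m\,\mathrm{pr}_1(x)$. Over a dense open subset of $B_k$, the morphism $Z_k\to B_k$ factors through $Y\times_{A,h}B_k$. The latter is integral by Lemma \ref{lem:PB}$(1)$, and it has degree $\deg\pi$ over $B_k$. Hence $\deg\pi$ divides the degree of $Z\to B$, which proves the claim.

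Complex conjugation therefore has an even number of fixed points in every \'etale fibre of $Z\to B$ over a $k_0$-point. By Proposition \ref{prop:real}$(1)$, the set of $j$ such that $jP_0$ lifts to $Z(k_0)$ is negligible, and so is its image under $j\mapsto a+e(b+mj)$. There are only finitely many triples $(a,b,Z)$. We conclude that $\Sigma(\pi)$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Discard the finitely many $n$ for which $Q+nP$ lies in the branch locus. If the Galois group of $Y_{Q+nP}$ is conjugate to $H\subset G$, then $Q+nP$ lifts to a $k$-point of $Y/H$. The cover $Y/H\to A$ has degree $[G:H]$ and is without \'etale subcovers. If $[G:H]$ is even, the set of such $n$ is negligible by Theorem \ref{thm1}$(1)$. If $H$ is any proper subgroup, this set is negligible by Proposition \ref{prop:real}$(2)$ when $k$ has a real embedding, and by Theorem \ref{thm1}$(3)$ when condition $(3)$ holds. As $G$ has finitely many subgroups, the theorem follows.
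\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the divisor of $f$ has a component of odd multiplicity. Then the normalization $Y$ of $A$ in $k(A)(\sqrt f)$ is a ramified cover of degree two, and so it is without \'etale subcovers. For all but finitely many $n$, the function $f$ is a unit at $Q+nP$. For these $n$, the value $f(Q+nP)$ is a square in $k$ if and only if $Q+nP$ lifts to $Y(k)$. By Theorem \ref{thm1}$(1)$, this happens only for a negligible set of $n$.
\end{proof}

\end{document}
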